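\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}\def\PP{{\mathbb P}}\def\C{{\mathbb C}}\def\N{{\mathbb N}}
\def\ve{\varepsilon}\def\s{\sigma}\def\g{\gamma}\def\l{\lambda}
\def\th{\theta}\def\Th{\Theta}\def\tn{\interleave}\def\q{\quad}
\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cS{{\mathcal S}}
\def\re{\operatorname{Re}}\def\var{\operatorname{Var}}
\def\sd{\operatorname{sd}}

\begin{document}

\begin{center}
\LARGE\textbf{Sharp error estimates and Gaussian fluctuations for weakly regularized planar aggregation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

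\begin{abstract}
We consider the aggregate Loewner evolution ALE$(\eta)$ with $\eta\le1$, particle capacity $c$ and regularization parameter $\s$. Norris, Silvestri and Turner proved that its clusters are close to disks, with an error bound which deteriorates as $\s$ decreases. We show that the error is of order $\sqrt c$, find its mean square asymptotically, and prove that it is Gaussian in the limit, whenever $\s^2(1-\eta+\sqrt\s)$ exceeds $c$ by a power of $\log(1/c)$. Up to logarithms, this condition reads $\s\ge c^{1/2}$ for $\eta<1$ and $\s\ge c^{2/5}$ for $\eta=1$. The main tool is a variance identity for the dependent attachment angles, obtained by deleting one particle at a time.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We consider random clusters in the plane, built by composing conformal maps in the manner of Hastings and Levitov \cite{HL}. Each new particle is placed according to a power of the density of harmonic measure, read at a small distance $\s$ from the boundary. Norris, Silvestri and Turner \cite{NST} showed that, in a subcritical range of powers, clusters of many small particles are nearly round. They linearize the dynamics about a growing disk and bound the non-linear part of the feedback by its absolute value. For small $\s$, this bound is much larger than the noise.

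We show that the non-linear feedback averages out. This gives a sharp form of the disk theorem. It also extends the Gaussian description of the fluctuations to much weaker regularization.

\subsection{Description of the model}
Set $D_0=\{|z|>1\}$. A basic map of capacity $c>0$ is a univalent map $F:D_0\to D_0$ with $F(z)/z\to e^c$ as $z\to\infty$. It represents the particle $D_0\setminus F(D_0)$. Following \cite{NST}, we say that $F$ has regularity $\Lambda$ if
\begin{equation}\label{part}
\left|\log\frac{F(z)}z-c\frac{z+1}{z-1}\right|\le\frac{\Lambda c^{3/2}|z|}{|z-1|(|z|-1)},\q z\in D_0.
\end{equation}
Small slits and disks attached at $1$ satisfy this with $\Lambda$ bounded as $c\to0$ \cite[Appendix A]{NST}. Their diameter is of order $\sqrt c$.

Given angles $\Th_1,\Th_2,\dots$, put
$$
F_n(z)=e^{i\Th_n}F(e^{-i\Th_n}z),\q \Phi_n=F_1\circ\dots\circ F_n,\q \tilde\Phi_n(z)=e^{-cn}\Phi_n(z)-z,
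$$
with $\Phi_0(z)=z$. The $n$th cluster is $\C\setminus\Phi_n(D_0)$, and $\tilde\Phi_n$ measures its deviation from a disk of radius $e^{cn}$. Write $\cF_n$ for the $\s$-algebra generated by $\Th_1,\dots,\Th_n$, and $\fint$ for the average over $[0,2\pi)$. The process is an ALE$(\eta)$ with regularization parameter $\s$ if, given $\cF_{n-1}$, the angle $\Th_n$ has density
\begin{equation}\label{Hn}
H_n(\th)=\frac{|\Phi_{n-1}'(e^{\s+i\th})|^{-\eta}}{\fint|\Phi_{n-1}'(e^{\s+i\vartheta})|^{-\eta}d\vartheta}
\end{equation}
with respect to the uniform distribution.

\subsection{Review of related work}
For $\eta=0$ the angles are independent and the model is HL$(0)$. Its disk limit is due to Norris and Turner \cite{NT} and its fluctuations to Silvestri \cite{Sil}. Regularization at radius $e^\s$ was studied in \cite{JST}. The ALE family was introduced by Sola, Turner and Viklund \cite{STV}. When $\s$ is very much smaller than the particles, slit particles can aggregate into a single slit, for $\eta>1$ \cite{STV}, or into an SLE curve, for $\eta<-2$ \cite{Higgs}.

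The closest work is \cite{NST}. Its Theorem 1.1 states that, for $\eta<1$, $\delta>0$ and $|z|,e^\s\ge1+c^{1/2-\delta}$, with high probability,
\begin{equation}\label{old}
|\tilde\Phi_n(z)|\le C\left(c^{1/2-\delta}+\frac{c^{1-\delta}}{(e^\s-1)^2}\right),\q n\le T/c.
\end{equation}
For $\eta=1$ it requires $|z|,e^\s\ge1+c^{1/5-\delta}$, and the last term has $(e^\s-1)^3$ in the denominator. Its Theorem 1.2 gives a Gaussian limit for $\tilde\Phi_n/\sqrt c$ when $\s\ge c^{1/4-\delta}$ for $\eta<1$, and when $\s\ge c^{1/6-\delta}$ for $\eta=1$.

The sequel \cite{NST2} extends these results to particles of variable capacity. For $\eta<1$ it keeps the error term of order $c/\s^2$ and the exponent $1/4$. For $\eta=1$ its preprint version has the exponents $1/5$ and $1/6$ above. As we recall it, the journal version relaxes these to $1/3$ and $1/5$. For ALE$(\eta)$, the exponent $2/5$ obtained below improves on all of these.

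\subsection{Statement of results}
For $k\ge1$, $r>1$ and $t\in[0,\infty]$, define
$$
\mu_k=k-\eta(k-1)e^{-\s k},\q V_t(r)=\sum_{k\ge1}r^{2-2k}\,\frac{1-e^{-2\mu_kt}}{\mu_k},\q V=V_\infty.
$$
For $\eta\le1$ we have $\mu_k\ge\mu_1=1$, so $V\ge1$ and $V_t\ge(1-e^{-2t})V$. By \eqref{mu} below, uniformly in $r>1$ and $\s\in(0,1]$,
$$
V(r)\asymp
\begin{cases}
1+\log\frac r{r-1},&\text{for fixed $\eta<1$},\\[2pt]
\min\{\frac r{r-1},\s^{-1/2}\}+\log\frac r{r-1},&\text{for $\eta=1$}.
\end{cases}
$$

\begin{theorem}\label{disk}
There is an absolute constant $A<\infty$ and, for all $\eta_0,\Lambda\in[1,\infty)$ and $m\in\N$, a constant $C=C(\eta_0,\Lambda,m)<\infty$, such that the following holds. Let $(\Phi_n)$ be an ALE$(\eta)$ with $\eta\in[-\eta_0,1]$, whose basic map has capacity $c\le1/C$ and regularity $\Lambda$. Suppose that $\s\in(0,1]$ and
\begin{equation}\label{hyp}
\s^2\big(1-\eta+\sqrt\s\big)\ge c\log^A(1/c).
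\end{equation}
Then, with probability at least $1-c^m$, for all $n\le c^{-m}$ and all $|z|\ge1+\sqrt c\log^A(1/c)$,
\begin{equation}\label{hp}
|e^{-cn}\Phi_n(z)-z|\le C\sqrt{c\,V(|z|)\log(1/c)}.
\end{equation}
Moreover, for all such $n$ and $z$,
\begin{equation}\label{ms}
\Big|\,\E|e^{-cn}\Phi_n(z)-z|^2-2cV_{cn}(|z|)\Big|\le\frac{c\,V(|z|)}{\log(1/c)}.
\end{equation}
\end{theorem}

For fixed $\eta<1$, the bound \eqref{hp} is $O(\sqrt c\log(1/c))$ for all $\s$ down to a logarithmic multiple of the particle size. By comparison, \eqref{old} gives $c^\delta$ at $\s=c^{1/2-\delta}$. For $\eta=1$, condition \eqref{hyp} is $\s\ge c^{2/5}\log^{2A/5}(1/c)$. By \eqref{ms}, the scale $\sqrt{cV}$ is exact once $cn\ge1$. The constants are uniform as $\eta\uparrow1$, and the time horizon is an arbitrary power of $1/c$.

Let $\cH$ be the space of analytic functions on $D_0$ bounded at $\infty$, with the topology of uniform convergence on $\{|z|\ge r\}$ for all $r>1$. Let $(\beta_k)_{k\ge1}$ be independent complex Brownian motions, with standard real and imaginary parts.

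\begin{theorem}\label{fluct}
Fix $\eta\le1$ and $\Lambda$, and let $c\to0$ and $\s\to0$ subject to \eqref{hyp}. Then, for any basic maps of capacity $c$ and regularity $\Lambda$,
$$
\frac{\tilde\Phi_{\lfloor t/c\rfloor}(z)}{\sqrt c}\to\sqrt2\sum_{k\ge1}z^{1-k}\int_0^te^{-(1+(1-\eta)(k-1))(t-t')}d\beta_k(t')
$$
in distribution in $D([0,\infty),\cH)$.
\end{theorem}

The limit is the Ornstein--Uhlenbeck process found in \cite{NST}.

\subsection{Remarks on context and scope of results}
The quadratic term in the expansion of $H_n$ has size $c/\s^2$, which accounts for the last term of \eqref{old}. Its expectation does not depend on the angle, so only its fluctuations affect the shape. To bound these we need a concentration inequality for the angles. The influence of one particle on later ones decays like the inverse square of their space-time distance, so the total absolute influence is unbounded as $\s\to0$. We therefore have to use cancellation, and we do so in $L^2$.

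We expect \eqref{hyp} to be the correct condition for Theorem \ref{fluct}, apart from the logarithm. For $\eta<1$, when $\s$ is of order $\sqrt c$, a single particle changes the density by an amount of order one. For $\eta=1$ we have $\mu_k\approx1+\s k^2$ when $\s k$ is small, so the boundary height should locally resemble a solution of the KPZ equation \cite{KPZ} with viscosity $\s$ and noise variance of order $c$. The non-linearity of that equation matters at times of order one exactly when $c\,\s^{-5/2}$ is not small. These remarks are heuristic, and we do not prove that \eqref{hyp} is necessary. Nor do we remove the logarithm: the case $\s\asymp\sqrt c$, raised as a problem in \cite{NST}, is not covered.

We take from \cite{NST} the telescoping sum for $\tilde\Phi_n$, its centring by Cauchy's theorem, and the linearized evolution of Laurent coefficients. The variance identity of Section \ref{sec:var} is in the spirit of the Efron--Stein inequality \cite{ES} and of Poincar\'e inequalities for point processes with stochastic intensity \cite{FPT}. The stability argument in Proposition \ref{resp} is the passivity argument of feedback theory \cite{Zames}. The passage from variances to tails follows Gromov and Milman \cite{GM}.

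\subsection{Organisation of the paper}
Section \ref{sec:over} introduces a truncated process and outlines the argument. Section \ref{sec:first} gives first-order estimates for that process, and Section \ref{sec:del} describes the effect of deleting a particle. Sections \ref{sec:var} and \ref{sec:conc} prove concentration of the non-linear feedback. Theorem \ref{disk} is proved in Section \ref{sec:disk} and Theorem \ref{fluct} in Section \ref{sec:fluct}. Standard estimates are collected in Appendix \ref{app}.

\section{The truncated process and overview of the proof}\label{sec:over}
\subsection{Notation}
Fix $\eta_0,\Lambda,m$. Constants $C$ depend only on these, and $c$ is assumed small in terms of them. Set
$$
L=\log(1/c),\q N=\lfloor c^{-m}\rfloor,\q\l=L^B.
$$
We write $X\lesssim Y$ if $|X|\le CL^aY$, where $a$ is an absolute constant \emph{not depending on $B$}. Finitely many such exponents occur. We fix $B$ to exceed all of them by at least $2$, so that $X\lesssim\l^{-1}Y$ implies $|X|\le Y/L$, and we take $A=6B+1$.

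A quantity is \emph{negligible} if it is $O(c^M)$ for every $M$, uniformly in all parameters other than $\eta_0,\Lambda,m$. An event has \emph{overwhelming probability} if its complement has negligible probability. This property is preserved by intersections of $c^{-C}$ events.

Put $\g=\min\{1,1-\eta+\sqrt\s\}$ and $\ve=\l\sqrt c/\s$. Then \eqref{hyp} gives $\s^2\g\ge\l^6c$, so
\begin{equation}\label{small}
\ve\le\l^{-2}\sqrt\g,\q\s\ge\l^3\sqrt c.
\end{equation}
For $s\in(0,1]$ and integers $\nu\ge0$, define
$$
\ve(s)=\frac{\l\sqrt c}{\sqrt{s\min\{s,\s\}}},\q \g(s)=\min\Big\{1,1-\eta+\frac\s s+s\Big\},
$$
and set $\ve_\nu=\ve(2^{-\nu})$, $\g_\nu=\g(2^{-\nu})$ and $r_\nu=\exp(2^{-\nu})$. The function $\ve(s)$ is decreasing, with $\ve(s)\ge\l\sqrt c/s$ and $\ve(s/2)\le2\ve(s)$. Also $\g_\nu\ge\g$, and $\g_{\nu+1}/\g_\nu\in[1/2,2]$. Let $J$ be the least integer with $2^J\ge1/\s$. Then $J\lesssim1$, $\g_\nu=1$ for $\nu\ge J$, and
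\begin{equation}\label{epsgam}
\ve_\nu\le2\ve\sqrt{\g_\nu},\q\nu\le J.
\end{equation}

For functions on the circle, $\|\cdot\|_p$ is the norm for the uniform distribution, and $\hat f(k)=\fint f(\th)e^{ik\th}d\th$. The $\nu$th \emph{block} is the set of integers $2^\nu\le k<2^{\nu+1}$. For $\nu<J$, let $\Pi_\nu$ be the Fourier projection onto frequencies with $|k|$ in the $\nu$th block. Let $\Pi_J$ be the projection onto $|k|\ge2^J$, and write $\Pi_{\le\nu}=\sum_{\alpha\le\min\{\nu,J\}}\Pi_\alpha$. Each of these operators is convolution with a real measure of total variation $\lesssim1$.

\subsection{Truncation of the attachment density}
Fix a smooth bounded function $\chi$, with $\chi(x)=x$ on $[-1,1]$, $0\le\chi'\le1$ and $\chi''$ bounded. With $H_n$ given by \eqref{Hn}, define
\begin{equation}\label{trunc}
h_n=1+\sum_{\nu=0}^J\Pi_\nu\Big[\ve_\nu\,\chi\big(\Pi_\nu H_n/\ve_\nu\big)\Big].
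\end{equation}
For every choice of angles, $\fint h_n=1$ and
\begin{equation}\label{hbd}
\|\Pi_\nu h_n\|_\infty\lesssim\ve_\nu,\q\|h_n-1\|_\infty\lesssim\ve,\q\tfrac12\le h_n\le\tfrac32.
\end{equation}
\emph{From now on, $\PP$ is the law under which $\Th_n$ has conditional density $h_n$.} This law is invariant under a common rotation of the angles.

If $\|\Pi_\nu H_n\|_\infty\le\ve_\nu$ for all $\nu\le J$, then $h_n=H_n$. The joint densities of $(\Th_1,\dots,\Th_N)$ for the truncated process and for ALE$(\eta)$ coincide on the event that $h_n=H_n$ for all $n\le N$. We will show that this event has overwhelming probability, so the two laws are at negligible total variation distance.

\subsection{Overview of the proof of Theorem \ref{disk}}
The bounds \eqref{hbd} are built in, and they give rough control of $\Phi_n$ without any analysis of the feedback. That is enough to describe the effect of deleting one particle.

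We then express the variance of a functional of the angles through its response to deletions. The formula involves a process $\psi$ which solves a linear equation. On the $\nu$th block, the leading part of the equation has an inverse of norm at most $C/\g_\nu$. The remaining part couples blocks $\nu$ and $\alpha$ with strength $\lesssim\ve\sqrt{\g_\nu\g_\alpha/\g}$. So the equation is stable when $\ve$ is small compared with $\sqrt\g$, which is \eqref{small}.

The resulting concentration inequality shows that the non-linear feedback contributes less than the noise. This identifies $\tilde\Phi_n$ to leading order, and shows that the truncation never acts.

\section{First-order estimates}\label{sec:first}
Write $v_n=\tilde\Phi_n'$. For $z\in D_0$, set $s(z)=1-1/|z|$ and $z_l=e^{cl}z$, and put $s_*=\l^2\sqrt c$. Define
$$
b_\th(z)=\frac{2cz}{e^{-i\th}z-1}=2c\sum_{k\ge1}e^{ik\th}z^{1-k},\q\kappa_\th(z)=\frac{|b_\th(z)|}{|z|-1}.
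$$
Then $|b_\th'|\le\kappa_\th$. For $s=s(z)\ge\sqrt c$, we have
\begin{equation}\label{b}
|b_\th(z)|\le\frac{2c}s,\q\fint|b_\th(z)|d\th\lesssim c,\q\fint|b_\th(z)|^2d\th\le\frac{4c^2}s
\end{equation}
and, by comparison with integrals,
\begin{equation}\label{sums}
\sum_{l\ge0}\frac c{|z_l|-1}\lesssim1,\q\sum_{l\ge0}\fint\kappa_\th(z_l)^2d\th\le\frac{Cc}{s^2},\q\sum_{l\ge0}e^{-2cl}\fint|b_\th(z_l)|^2d\th\lesssim c.
\end{equation}
The same bounds hold if we average over $\arg z$ in place of $\th$. We will use Cauchy's estimate on the disk $U(z)=\{z':|z'-z|\le(|z|-1)/2\}$, where $s(z')\ge s(z)/2$ and $|b_\th(z')|\le3|b_\th(z)|$.

Define $\Delta_n$ and $W_n$ by
\begin{equation}\label{rec}
\tilde\Phi_n(z)=e^{-c}\tilde\Phi_{n-1}(e^cz)+\Delta_n(z),\q\Delta_n=b_{\Th_n}+W_n.
\end{equation}

\begin{lemma}\label{step}
Let $s=s(z)\ge s_*/2$ and $x=\sqrt c/s+\sup\{|v_{n-1}(z')|:s(z')\ge s/2\}$. Then
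$$
|W_n(z)|\le Cx|b_{\Th_n}(z)|,\q\E(W_n(z)|\cF_{n-1})\lesssim xc\,\ve(s),\q\E(b_{\Th_n}(z)|\cF_{n-1})\lesssim c\,\ve(s).
$$
\end{lemma}
\begin{proof}
Consider
$$
\Delta(w)=e^{-cn}\big(\Phi_{n-1}(wF(z/w))-\Phi_{n-1}(e^cz)\big),\q b(w)=\frac{2cwz}{z-w}.
$$
Since $|wF(z/w)|\ge|z|$, both are analytic in $\{|w|<|z|\}$. They vanish at $0$, and at $w=e^{i\Th_n}$ they equal $\Delta_n(z)$ and $b_{\Th_n}(z)$.

Let $\varrho=1+s/4$ and $1\le|w|\le\varrho$. Then $s(z/w)\ge3s/4$, and on exponentiating \eqref{part} at $z/w$ we find
$$
\zeta:=e^{-c}wF(z/w)-z=b(w)\big(1+O(\sqrt c/s)\big).
$$
In particular $|\zeta|\le Cc/s\le s/4$, so $s(e^c(z+t\zeta))\ge s/2$ for $t\in[0,1]$. As
$$
\Delta(w)=\zeta\int_0^1\big(1+v_{n-1}(e^c(z+t\zeta))\big)dt,
$$
we obtain $|\Delta(w)-b(w)|\le Cx|b(w)|$. This gives the first claim.

For $g=b$ or $g=\Delta-b$, a comparison of Fourier coefficients shows that
$$
\fint g(e^{i\th})h_n(\th)d\th=\fint g(\varrho e^{i\th})\,P(h_n-1)(\th)d\th,
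$$
where $P$ is the Poisson operator with multiplier $\varrho^{-|k|}$. If $2^\nu\le L^2/s$, then $\|P\Pi_\nu h_n\|_\infty\lesssim\ve_\nu\lesssim\ve(s)$. The other values of $\nu$ contribute in total at most $\sum_{|k|\ge L^2/s}\varrho^{-|k|}$, which is negligible. So $\|P(h_n-1)\|_\infty\lesssim\ve(s)$. Since $\fint|b(\varrho e^{i\th})|d\th\lesssim c$, the other claims follow.
\end{proof}

\begin{lemma}\label{apriori}
With overwhelming probability, for all $0\le j\le n\le N$ and all $z$ with $s=s(z)\ge s_*$,
\begin{align}
v_n(z)&\lesssim\ve(s),\label{g1}\\
\tilde\Phi_n(z)-e^{-c(n-j)}\tilde\Phi_j(z_{n-j})&\lesssim\ve(s)\,s(z_{n-j}),\label{g2}\\
\textstyle\sum_{l=1}^n\kappa_{\Th_l}(z_{n-l})&\lesssim1.\label{g3}
\end{align}
\end{lemma}
\begin{proof}
Let $\tau_0$ be the first $n$ for which $|v_n(z)|>1/2$ at some point with $s(z)\ge s_*$. For $l\le\tau_0$, Koebe's distortion theorem gives $|v_{l-1}(z)|\le C$ whenever $s(z)\ge s_*/4$. So, by Lemma \ref{step} and Cauchy's estimate, for $s=s(z)\ge s_*$,
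\begin{align*}
|\Delta_l(z)|&\le C|b_{\Th_l}(z)|,&\E(\Delta_l(z)|\cF_{l-1})&\lesssim c\,\ve(s),\\
|\Delta_l'(z)|&\le C\kappa_{\Th_l}(z),&\E(\Delta_l'(z)|\cF_{l-1})&\lesssim c\,\ve(s)/(|z|-1).
\end{align*}
By \eqref{rec}, the left sides of \eqref{g1} and \eqref{g2} are
$$
\sum_{l=1}^n\Delta_l'(z_{n-l}),\qquad\sum_{l=j+1}^ne^{-c(n-l)}\Delta_l(z_{n-l}).
$$
In these two sums, and that in \eqref{g3}, insert $1_{\{l\le\tau_0\}}$ and split each term into its conditional mean and a martingale difference. By \eqref{b} and \eqref{sums}, the conditional means sum to $\lesssim\ve(s)$, $\lesssim\ve(s)(1-e^{-c(n-j)})$ and $\lesssim1$ respectively. Note that $1-e^{-c(n-j)}\le s(z_{n-j})$.

The first and third martingales have increments at most $Cc/s^2$ and total conditional variance at most $Cc/s^2$. For the second, these quantities are at most $Cc/s$ and $\lesssim c$. By \eqref{freed}, with overwhelming probability, the first and third are $\lesssim\sqrt c/s$ and the second is $\lesssim\sqrt c\le s\,\ve(s)$.

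Thus the stopped sums obey the stated bounds for fixed $j,n,z$. They are Lipschitz in $1/z$ with constant $c^{-C}$, so a union bound over a grid gives all $j,n,z$ at once. On that event, if $\tau_0\le N$, then $v_{\tau_0}(z)\lesssim\ve(s_*)=\l^{-1}$ for $s(z)\ge s_*$, which contradicts the definition of $\tau_0$. Hence $\tau_0>N$.
\end{proof}

Fix the implied constants in Lemma \ref{apriori}, and let $\tau$ be the first $n$ at which one of \eqref{g1}--\eqref{g3} fails for some $j$ and $z$. Then $\{n\le\tau\}\in\cF_{n-1}$, and $\PP(\tau\le N)$ is negligible.

\section{The effect of deleting a particle}\label{sec:del}
To \emph{delete} the $j$th particle is to replace $F_j(z)$ by $e^cz$, keeping all other angles fixed. A superscript $j$ marks a quantity computed after this deletion. Such a quantity does not depend on $\Th_j$. The densities $h_n^j$ also satisfy \eqref{hbd}.

\subsection{Effect on the cluster map}
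\begin{lemma}\label{ghost}
For $1\le j\le n<\tau$ and $s=s(z)\ge\s/2$,
$$
v_n(z)-v_n^j(z)-b_{\Th_j}'(z_{n-j})\lesssim\ve(s)\,\kappa_{\Th_j}(z_{n-j}).
$$
\end{lemma}
\begin{proof}
Put $l=n-j$ and $Z=F_{j+1}\circ\dots\circ F_n(z)$. Then $|Z|\ge|z|$ and $\Phi_j(Z)=\Phi_n(z)$. So, by \eqref{g2},
$$
Z-z_l+\tilde\Phi_j(Z)-\tilde\Phi_j(z_l)=e^{cl}\tilde\Phi_n(z)-\tilde\Phi_j(z_l)\lesssim\ve(s)(|z_l|-1).
$$
We can join $Z$ to $z_l$ in $\{z':|z'|\ge|z|\}$ by a path of length at most $2|Z-z_l|$, and on this path $|v_j|\le1/4$. Hence $Z-z_l\lesssim\ve(s)(|z_l|-1)$, and in particular $|Z-z_l|\le(|z_l|-1)/4$.

Now differentiate the identities $\Phi_n(z)-\Phi_n^j(z)=e^{cj}\Delta_j(Z)$ and $\Phi_j(Z)=\Phi_n(z)$ to obtain
$$
v_n(z)-v_n^j(z)=\frac{1+v_n(z)}{1+v_j(Z)}\,\big(b_{\Th_j}'(Z)+W_j'(Z)\big).
$$
By \eqref{g1}, the fraction differs from $1$ by $\lesssim\ve(s)$. By Lemma \ref{step} and \eqref{g1}, $W_j\lesssim\ve(s)|b_{\Th_j}(z_l)|$ on $U(z_l)$. So, by Cauchy's estimate, both $W_j'(Z)$ and $b_{\Th_j}'(Z)-b_{\Th_j}'(z_l)$ are $\lesssim\ve(s)\kappa_{\Th_j}(z_l)$.
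\end{proof}

\subsection{Arrays}
We will need estimates at a single time as well as estimates summed over time. To obtain both together, fix any $n_0\le N$, and set $\omega_{n_0}=\s/c$ and $\omega_n=1$ for $n\ne n_0$. All bounds will be uniform in $n_0$.

An \emph{array} is a family $\Gamma=(\Gamma_{j,n}:1\le j<n\le N)$ of random functions on the circle. By convention, all its entries with $n>\tau$ are set to zero. We write $\Gamma=\cO(x)$ if, almost surely,
$$
\sup_{n,\th}\sum_j|\Gamma_{j,n}(\th)|\lesssim x,\qquad\sup_j\sum_n\omega_n\|\Gamma_{j,n}\|_1\lesssim x.
$$
This property is preserved if we apply $\Pi_\nu$ to each entry, or replace each entry by its $L^1$-norm. By Cauchy--Schwarz, it implies that, for all numbers $\xi_j$,
\begin{equation}\label{schur}
\sum_n\omega_n\Big\|\sum_j|\xi_j\Gamma_{j,n}|\Big\|_2^2\lesssim x^2\sum_j|\xi_j|^2.
\end{equation}
By \eqref{b}, \eqref{sums} and \eqref{g3}, for any radius $r$ with $s(r)\ge\s/2$,
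\begin{equation}\label{karr}
\big(\th\mapsto\kappa_{\Th_j}(e^{c(n-1-j)}re^{i\th})\big)_{j,n}=\cO(1).
\end{equation}
This applies to $r=e^\s$, and to $r=r_\nu$ for $\nu<J$. For a sequence $f=(f_n)$ of functions determined by the particles, $\nabla f$ denotes the array $(f_n-f_n^j)$.

\subsection{Effect on the attachment density}
Set $u_n(\th)=v_{n-1}(e^{\s+i\th})$, so that $\fint u_n=0$. Let $Q$ be the real quadratic form on $\C$ for which $|1+u|^{-\eta}=1-\eta\re u+Q(u)+O(|u|^3)$. Write $Q(\cdot,\cdot)$ for its symmetric real-bilinear form. For $\nu\le J$, define $q_\nu=(q_{\nu,n})_n$ by
\begin{equation}\label{qdef}
\Pi_\nu H_n=-\eta\re\Pi_\nu u_n+\Pi_\nu Q(\Pi_{\le\nu+1}u_n)+q_{\nu,n}.
\end{equation}
The middle term will be bounded by its absolute value. The last term contains the feedback from high to low frequencies, and requires a concentration inequality.

Let $A_\nu$ act on sequences of functions in the range of $\Pi_\nu$ by
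$$
(A_\nu f)_n=1_{\{n\le\tau\}}\Pi_\nu\big[\chi'(\Pi_\nu H_n/\ve_\nu)f_n\big].
$$
It is self-adjoint in $L^2$, with $0\le A_\nu\le1$. It acts on arrays through the index $n$.

\begin{lemma}\label{dens}
For $n\le\tau$ and $\nu\le J$, we have $\|\Pi_\nu u_n\|_\infty\lesssim\ve_\nu$. The array $\nabla h$ is $\cO(1)$, and its entries are uniformly $\lesssim\ve^2$. Moreover $\nabla q_\nu=\cO(\ve)$, and
\begin{align}
\nabla q_\nu&=2\sum_{(\alpha,\alpha')\in I_\nu}\Pi_\nu Q(\Pi_\alpha u,\Pi_{\alpha'}\nabla u)+\cO(\ve^2),\label{dq}\\
\Pi_\nu\nabla h&=A_\nu\big(-\eta\re\Pi_\nu\nabla u+\nabla q_\nu\big)+\cO(\ve\sqrt{\g_\nu}),\label{dh}
\end{align}
where $I_\nu$ is the set of pairs in $\{0,\dots,J\}^2$ with $|\alpha-\alpha'|\le1$ and $\max\{\alpha,\alpha'\}\ge\nu+2$.
\end{lemma}
\begin{proof}
For $\nu<J$, we obtain $\Pi_\nu u_n$ from $v_{n-1}(r_\nu e^{i\th})$ by applying the multiplier $e^{(2^{-\nu}-\s)k}$ on the $\nu$th block. So the first claim follows from \eqref{g1} and \eqref{mult}. For $\nu=J$ it follows from \eqref{g1} at radius $e^\s$, which gives $\|u_n\|_\infty\lesssim\ve$.

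By Lemma \ref{ghost}, \eqref{karr} and \eqref{b},
\begin{equation}\label{du}
\nabla u=\cO(1),\q\|u_n-u_n^j\|_\infty\lesssim c/\s^2\le\ve^2,\q\|u_n-u_n^j\|_1\lesssim c/\s.
\end{equation}
For a function $u$ of mean zero, put $g=|1+u|^{-\eta}-1+\eta\re u$ and $\bar g=\fint g$. Then
$$
\frac{|1+u|^{-\eta}}{\fint|1+u|^{-\eta}}=1-\bar g-\eta\re u+Q(u)+E(u),
$$
where
$$
E(u)=g-Q(u)+\frac{\bar g\,(\eta\re u-g+\bar g)}{1+\bar g}.
$$
If $\|u\|_\infty,\|u'\|_\infty\lesssim\ve$, then $E(u)-E(u')\lesssim\ve^2(|u-u'|+\|u-u'\|_1)$. In particular, $\nabla H$ also satisfies the three bounds \eqref{du}.

Expand $Q(u_n)-Q(\Pi_{\le\nu+1}u_n)$ as the sum of $Q(\Pi_\alpha u_n,\Pi_{\alpha'}u_n)$ over pairs with $\max\{\alpha,\alpha'\}\ge\nu+2$. A term with $|\alpha-\alpha'|\ge2$ has only frequencies $|k|>2^{\nu+1}$, so is annihilated by $\Pi_\nu$. Hence
\begin{equation}\label{qform}
q_{\nu,n}=\sum_{(\alpha,\alpha')\in I_\nu}\Pi_\nu Q(\Pi_\alpha u_n,\Pi_{\alpha'}u_n)+\Pi_\nu E(u_n).
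\end{equation}
Terms quadratic in $\nabla u$ are $\cO(\ve^2)$ by \eqref{du}. This proves \eqref{dq}, and hence $\nabla q_\nu=\cO(\ve)$. In the same way $\nabla Q(\Pi_{\le\nu+1}u)=\cO(\ve_\nu+\ve^2)$.

Next, $\|\Pi_\nu(H_n-H_n^j)\|_\infty\lesssim2^\nu c/\s\le\ve_\nu^2$. For $\nu<J$ this follows from the $L^1$-bound, since the kernel of $\Pi_\nu$ is at most $2^{\nu+1}$. For $\nu=J$ it follows from the uniform bound. As $\chi$ is Lipschitz, the claims about $\nabla h$ follow. Finally, Taylor's formula in \eqref{trunc} gives $\Pi_\nu\nabla h=A_\nu\Pi_\nu\nabla H+\cO(\ve_\nu)$. We obtain \eqref{dh} from \eqref{qdef}, since $\ve_\nu+\ve^2\le3\ve\sqrt{\g_\nu}$.
\end{proof}

\section{A variance identity and the associated linear equation}\label{sec:var}
For a random sequence $f=(f_n)_{n\le N}$ of functions on the circle, define
$$
\tn f\tn^2=\sum_n\E\|f_n\|_2^2,\qquad\tn f\tn_\omega^2=\sum_n\omega_n\E\|f_n\|_2^2.
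$$
Thus $\tn f\tn\le\tn f\tn_\omega$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $\tn\cdot\tn$.

\subsection{The identity}
Let $Y$ be a measurable function of the first $N$ particles with values in $[0,1]$, defined also when one particle is deleted. Write $\sd(Y)=\sqrt{\var Y}$. There are $\cF_{n-1}$-measurable real functions $\phi_n$ on the circle, of mean zero, such that
$$
\frac{\phi_n(\Th_n)}{h_n(\Th_n)}=1_{\{n\le\tau\}}\big(\E(Y|\cF_n)-\E(Y|\cF_{n-1})\big).
$$
By \eqref{hbd}, $\tn\phi\tn\le2\sd(Y)$. Introduce the likelihood ratios
$$
R_{j,n}=\prod_{l=j+1}^n\frac{h_l^j(\Th_l)}{h_l(\Th_l)},\q n\ge j,
$$
which are martingales in $n$. Define recursively
\begin{equation}\label{psi}
\psi_n=\phi_n+1_{\{n\le\tau\}}\sum_{j<n}S_jR_{j,n-1}(h_n-h_n^j),\qquad S_n=\frac{\psi_n(\Th_n)}{h_n(\Th_n)}.
\end{equation}
Each $\psi_n$ is real, bounded, $\cF_{n-1}$-measurable and of mean zero, and it vanishes if $n>\tau$. For an array $\Gamma$, put
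$$
(\cS\Gamma)_n=\sum_{j<n}S_jR_{j,n-1}\Gamma_{j,n}.
$$
Then \eqref{psi} reads $\psi=\phi+\cS\nabla h$.

Let $R_j^*=\max\{|R_{j,n}-1|:j\le n\le\tau\wedge N\}$, with $R_j^*=0$ if $j>\tau$. We have $\E(R_{j,n}^2|\cF_{n-1})=(1+x_n)R_{j,n-1}^2$, where $x_n=\fint(h_n^j-h_n)^2/h_n$. By Lemma \ref{dens}, $\sum_{j<n\le\tau\wedge N}x_n\lesssim\ve^2$. Optional stopping for $R_{j,n}^2/\prod_{j<l\le n}(1+x_l)$, followed by Doob's inequality, gives
\begin{equation}\label{R}
\E\big((R_j^*)^2\big|\cF_j\big)\lesssim\ve^2.
\end{equation}
Since $\E S_j^2\le2\E\|\psi_j\|_2^2$, we deduce from \eqref{schur} that
\begin{equation}\label{Sbd}
\Gamma=\cO(x)\q\text{implies}\q\tn\cS\Gamma\tn_\omega\lesssim x\tn\psi\tn.
\end{equation}

\begin{lemma}\label{ident}
Up to a negligible multiple of $1+\tn\psi\tn$,
$$
\var Y=\E\Big(1_{\{\tau>N\}}\sum_{j=1}^NS_jR_{j,N}(Y-Y^j)\Big).
$$
\end{lemma}
\begin{proof}
For $n\le\tau$, the $n$th increment of $\sum_{j\le n}S_jR_{j,n}$ is
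$$
S_n-\frac{(\cS\nabla h)_n(\Th_n)}{h_n(\Th_n)}=\frac{\phi_n(\Th_n)}{h_n(\Th_n)}.
$$
Hence $Y-\E Y=\sum_jS_jR_{j,N}$ on $\{\tau>N\}$.

Next, $\E(R_{j,N}Y^j|\cF_j)$ is the integral of $Y^j\prod_{l>j}h_l^j(\th_l)$ over $\th_{j+1},\dots,\th_N$, so it does not depend on $\Th_j$. Since $\E(S_j|\cF_{j-1})=0$, we get $\E(S_jR_{j,N}Y^j)=0$.

As $\var Y=\E(Y(Y-\E Y))$, the two sides of the claimed identity differ by at most
$$
\PP(\tau\le N)+\sum_j\E\big(|S_j|R_{j,N}1_{\{j\le\tau\le N\}}\big).
$$
By optional stopping we may replace $R_{j,N}$ here by $R_{j,\tau}\le1+R_j^*$. The sum is therefore at most $C\sqrt N\,\tn\psi\tn\,\PP(\tau\le N)^{1/2}$.
\end{proof}

\subsection{The leading operator}
Define a deterministic operator $T$ on sequences by
$$
(Tf)_n(\th)=\sum_{j<n}\fint f_j(\vartheta)\,b_\vartheta'(e^{c(n-1-j)+\s+i\th})\,d\vartheta.
$$
The $k$th Fourier coefficient of $(Tf)_n$ vanishes for $k\le0$, and for $k\ge1$ it is
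\begin{equation}\label{Tk}
-2c(k-1)e^{-\s k}\sum_{j<n}e^{-ck(n-1-j)}\hat f_j(k).
\end{equation}
So $T$ commutes with each $\Pi_\nu$. For real $f$, set $T_0f=-\eta\re Tf$.

\begin{lemma}\label{flat}
We have $\tn Tf\tn_\omega\le C\tn f\tn$. If $f$ is real and $\Pi_\nu f=f$, then
$$
\langle f,T_0f\rangle\le(1-\g_\nu/3)\tn f\tn^2.
$$
\end{lemma}
\begin{proof}
Use $1-e^{-x}\ge xe^{-x}$ and $c\le\s/2$. The convolution kernel in \eqref{Tk} has $\ell^1$-norm at most $2(1-1/k)e^{-\s k/2}$, and squared $\ell^2$-norm at most $2cke^{-\s k}\le2c/\s$. This gives the first claim.

If $\eta\in[0,1]$, the norm of $T_0$ at a frequency $k\ge1$ of $\Pi_\nu$ is at most
$$
\eta(1-1/k)e^{-\s k/2}\le\exp\{-(1-\eta)-1/k-\s k/2\}\le e^{-\g_\nu/2}\le1-\g_\nu/3.
$$
If $\eta<0$, take the Fourier transform in $n$ as well. The symbol of $T_0$ is $c\eta(k-1)e^{-\s k}w/(1-e^{-ck}w)$, with $|w|=1$. Since $\re\big(w/(1-e^{-ck}w)\big)\ge-1$, its real part is at most $\eta_0c/\s\le1/2$.
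\end{proof}

\begin{lemma}\label{lin}
For $\nu\le J$, we have $\tn\Pi_\nu\big(\cS\nabla u-1_{\{n\le\tau\}}T\psi\big)\tn_\omega\lesssim\ve_\nu\tn\psi\tn$.
\end{lemma}
\begin{proof}
For $n\le\tau$, the function $(\cS\nabla u-T\psi)_n$ is the restriction to radius $e^\s$ of an analytic function on $D_0$ vanishing at $\infty$. By Parseval's identity, it suffices to bound that function in $L^2$, without the projection, at radius $r=r_\nu$ if $\nu<J$, and at radius $r=e^\s$ if $\nu=J$. In each case $s=s(r)\ge\s/2$ and $\ve(s)\le2\ve_\nu$.

Put $D_{j,n}(\th)=b_{\Th_j}'(e^{c(n-1-j)}re^{i\th})$, which is $\cF_j$-measurable. By \eqref{b} and \eqref{sums},
\begin{equation}\label{D}
\sum_n\omega_n\|D_{j,n}\|_2^2\le Cc/s^2\le\ve(s)^2.
\end{equation}
Fix $n$ and $\th$, and write $\xi_j=S_jD_{j,n}(\th)$. The value of our function at $re^{i\th}$ is
$$
\sum_{j<n}S_jR_{j,n-1}\Gamma_{j,n}(\th)+\sum_{j<n}\big(\xi_j-\E(\xi_j|\cF_{j-1})\big)+\sum_{j<n}\xi_j(R_{j,n-1}-1),
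$$
where $\Gamma_{j,n}(\th)=(v_{n-1}-v_{n-1}^j)(re^{i\th})-D_{j,n}(\th)$. By Lemma \ref{ghost} and \eqref{karr}, $\Gamma=\cO(\ve(s))$, so \eqref{Sbd} deals with the first sum.

The second sum has mean square at most $\sum_j\E|\xi_j|^2$. On $\{n\le\tau\}$, the third is equal to
$$
\sum_{l<n}\frac{1_{\{l\le\tau\}}}{h_l(\Th_l)}\sum_{j<l}\xi_jR_{j,l-1}(h_l^j-h_l)(\Th_l).
$$
This is a sum of martingale differences in $l$. Since $\nabla h=\cO(1)$, by \eqref{schur} and \eqref{R} its mean square is at most
$$
2\,\E\sum_{l<n}\Big\|\sum_{j<l}\xi_jR_{j,l-1}(\nabla h)_{j,l}\Big\|_2^2\lesssim\sum_j\E|\xi_j|^2.
$$
It remains to average over $\th$, sum over $n$ with weights $\omega_n$, and use \eqref{D}.
\end{proof}

\subsection{Stability}
\begin{proposition}\label{resp}
We have $\tn\psi\tn\lesssim\g^{-1}\sd(Y)$ and, for all $\nu\le J$,
$$
\tn\cS\nabla q_\nu\tn_\omega\lesssim\l^{-2}\sd(Y).
$$
\end{proposition}
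\begin{proof}
Set $\cN=\max_{\nu\le J}\sqrt{\g_\nu}\,\tn\Pi_\nu\psi\tn$, which is finite. Then $\tn\psi\tn\lesssim\cN/\sqrt\g$. By Lemmas \ref{flat} and \ref{lin}, with \eqref{small} and \eqref{epsgam},
$$
\tn\Pi_\nu\cS\nabla u\tn_\omega\lesssim\tn\Pi_\nu\psi\tn+\ve_\nu\tn\psi\tn\lesssim\cN/\sqrt{\g_\nu}.
$$
Apply $\cS$ to \eqref{dq}. Its coefficients are real, so it passes inside the second argument of $Q$. For $(\alpha,\alpha')\in I_\nu$ and $n\le\tau$, we have $\|\Pi_\alpha u_n\|_\infty\lesssim\ve\sqrt{\g_{\alpha'}}$. Hence
\begin{equation}\label{Sq}
\tn\cS\nabla q_\nu\tn_\omega\lesssim\ve\cN+\ve^2\tn\psi\tn\lesssim\ve\cN.
\end{equation}
Now apply $\cS$ to \eqref{dh}. By \eqref{psi}, \eqref{Sbd}, \eqref{Sq} and Lemma \ref{lin},
$$
\Pi_\nu\psi=A_\nu T_0\Pi_\nu\psi+\Pi_\nu\phi+e_\nu,
$$
where
$$
\tn e_\nu\tn\lesssim\ve\sqrt{\g_\nu}\,\tn\psi\tn+\ve\cN\lesssim\l^{-2}\sqrt{\g_\nu}\,\cN.
$$
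Put $f=A_\nu T_0\Pi_\nu\psi$ and $g=\Pi_\nu\phi+e_\nu$, so that $\Pi_\nu\psi=f+g$. Since $A_\nu^2\le A_\nu$, Lemma \ref{flat} gives
$$
\tn f\tn^2\le\langle f,T_0(f+g)\rangle\le(1-\g_\nu/3)\tn f\tn^2+C\tn f\tn\,\tn g\tn.
$$
So $\g_\nu\tn\Pi_\nu\psi\tn\le C\tn g\tn$. On dividing by $\sqrt{\g_\nu}$ and maximizing over $\nu$, we obtain $\cN\le C\g^{-1/2}\sd(Y)+\cN/2$. Both claims follow, the second by \eqref{Sq} and \eqref{small}.
\end{proof}

\section{Concentration of the non-linear feedback}\label{sec:conc}
\begin{proposition}\label{conc}
Let $\nu\le J$, and let $G_1,\dots,G_N$ be deterministic functions with $\sum_n\omega_n^{-1}\|G_n\|_2^2\le x^2$. Then, with overwhelming probability,
$$
X:=\sum_{n=1}^N\fint G_n\,q_{\nu,n}\lesssim\l^{-2}x.
$$
\end{proposition}
\begin{proof}
We may suppose that $G$ is real and $x=1$. Since $\nabla q_\nu=\cO(\ve)$, the dual form of \eqref{schur} shows that, on $\{\tau>N\}$,
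\begin{equation}\label{grad}
\sum_j|X-X^j|^2\lesssim\ve^2.
\end{equation}
Fix a smooth function $f:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $w=L^{a}\l^{-2}$, where the absolute constant $a$ is chosen below. For $t\in\mathbb R$, we apply Section \ref{sec:var} to $Y=f((X-t)/w)$. For $a$ large, \eqref{grad} gives $|X-X^j|\le w$. Therefore, on $\{\tau>N\}$,
$$
Y-Y^j=1_{\{X>t-w\}}\Big(f'\Big(\frac{X-t}w\Big)\frac{X-X^j}w+O\Big(\frac{|X-X^j|^2}{w^2}\Big)\Big).
$$
We substitute this into Lemma \ref{ident}. For the first-order term, on $\{\tau>N\}$,
$$
\sum_jS_jR_{j,N}(X-X^j)=\sum_n\fint G_n\Big((\cS\nabla q_\nu)_n+\sum_{j<n}S_j(R_{j,N}-R_{j,n-1})(\nabla q_\nu)_{j,n}\Big),
$$
and $|R_{j,N}-R_{j,n-1}|\le2R_j^*$. By \eqref{schur}, \eqref{R} and Proposition \ref{resp}, the $L^2(\PP)$-norm of this expression on $\{\tau>N\}$ is
$$
\lesssim\tn\cS\nabla q_\nu\tn_\omega+\ve^2\tn\psi\tn\lesssim\l^{-2}\sd(Y).
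$$
For the second-order term, by \eqref{grad}, the corresponding norm of $\sum_j|S_j|R_{j,N}|X-X^j|^2$ is $\lesssim\ve^2\tn\psi\tn\lesssim\l^{-4}\sd(Y)$. The error in Lemma \ref{ident} is negligible, because $\tn\psi\tn\lesssim\g^{-1}\le c^{-1}$.

Write $p(t)=\PP(X>t)$. By Cauchy--Schwarz, we can now choose $a$ so that, for all $t$,
$$
\var Y\le\tfrac14\sd(Y)\sqrt{p(t-w)}+\delta,
$$
with $\delta$ negligible. Hence $\var Y\le p(t-w)/16+2\delta$.

Let $t_0$ be a median of $X$. For $t\ge t_0$ we have $\var Y\ge\PP(Y=0)\PP(Y=1)\ge p(t+w)/2$, so
$$
p(t+w)\le p(t-w)/8+4\delta.
$$
We iterate this $\lceil L^2\rceil$ times, and argue in the same way for $-X$. This shows that $X-t_0\lesssim\l^{-2}$ with overwhelming probability.

By rotation invariance, $\E q_{\nu,n}(\th)$ is constant in $\th$. Its average is zero, so $\E X=0$. Also $|X|\le c^{-C}$ by \eqref{univ}. It follows that $t_0\lesssim\l^{-2}$.
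\end{proof}

One consequence is that, with overwhelming probability,
\begin{equation}\label{qinst}
\|q_{\nu,n}\|_\infty\lesssim\l^{-2}\ve_\nu\q\text{for all $n\le N$ and $\nu\le J$}.
\end{equation}
For $\nu<J$, take $n_0=n$, let $G_n$ be a translate of the kernel of $\Pi_\nu$, and let the other $G_l$ vanish. Then $X$ is a value of $q_{\nu,n}$, and we may take $x^2=2^{\nu+1}c/\s\le\ve_\nu^2$. A grid gives the supremum of this trigonometric polynomial. For $\nu=J$, the bound follows from \eqref{qform} on $\{\tau>N\}$, since $I_J$ is empty and $E(u_n)\lesssim\ve^3$.

\section{Convergence to a disk with sharp error}\label{sec:disk}
\subsection{Evolution of the Laurent coefficients}
Write $\tilde\Phi_n(z)=\sum_{k\ge1}y_n(k)z^{1-k}$ and $W_n(z)=\sum_{k\ge1}w_n(k)z^{1-k}$. By \eqref{rec},
$$
y_n(k)=e^{-ck}y_{n-1}(k)+2ce^{ik\Th_n}+w_n(k).
$$
The $k$th Fourier coefficient of $-\eta\re u_n$ is $\eta(k-1)e^{-\s k}y_{n-1}(k)/2$. Let $k$ lie in the $\nu$th block, and put $\bar\nu=\min\{\nu,J\}$ and $g_{\nu,n}=Q(\Pi_{\le\bar\nu+1}u_n)$. \emph{If $h_n=H_n$}, then \eqref{qdef} gives
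\begin{equation}\label{evol}
y_n(k)=p_ky_{n-1}(k)+2c\big(e^{ik\Th_n}-\hat h_n(k)\big)+w_n(k)+2c\,\hat g_{\nu,n}(k)+2c\,\hat q_{\bar\nu,n}(k),
\end{equation}
where $p_k=e^{-ck}+c\eta(k-1)e^{-\s k}$. Up to a shift of index, these are the multipliers of \cite{NST}.

Let $k_*$ be the least power of $2$ with $k_*\ge L^2\l^{-3}c^{-1/2}$. Then $ck_*^2\lesssim\l^{-6}$ and $\s k_*\ge L^2$. Define
$$
m_n(k)=2c\sum_{j=1}^np_k^{n-j}\big(e^{ik\Th_j}-\hat h_j(k)\big),\qquad\cM_n(z)=\sum_{k<k_*}m_n(k)z^{1-k}.
$$

We record some properties of the multipliers. For $\eta\in[0,1]$, the ratio $\mu_k/k=1-\eta(1-1/k)e^{-\s k}$ lies between $1-\exp\{-(1-\eta)-1/k-\s k\}$ and $\g(1/k)$. For $\eta<0$ it lies in $[1,1+\eta_0]$. So in all cases
\begin{equation}\label{mu}
k\g(1/k)/2\le\mu_k\le Ck\g(1/k).
\end{equation}
For $k<k_*$ we have $\log p_k=-c\mu_k+O(c^2k^2)$, so
\begin{equation}\label{pk}
\log p_k=-c\mu_k\big(1+O(\l^{-2})\big).
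\end{equation}
On the $\nu$th block, $|dp_k/dk|\le Cc\g_\nu$. Indeed, the derivative is always $O(c)$, and it equals $-c(1-\eta+O(\s k))$ when $\g_\nu<1$. It follows that, for $2^\nu<k_*$ and $l\ge0$, the supremum and total variation of $k\mapsto p_k^l$ on the $\nu$th block are at most $C\rho_\nu^l$, where
\begin{equation}\label{rho}
\rho_\nu=\exp(-c2^\nu\g_\nu/10),\qquad\sum_{l\ge0}\rho_\nu^l\le\frac C{c2^\nu\g_\nu}.
\end{equation}

\subsection{Removal of the truncation}
\begin{proposition}\label{main}
With overwhelming probability, for all $n\le N$ we have $h_n=H_n$ and, whenever $\log|z|\ge\l^3\sqrt c$,
\begin{equation}\label{approx}
\tilde\Phi_n(z)-\cM_n(z)\lesssim\l^{-1}\sqrt{cV(|z|)}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\nu$ with $2^\nu<k_*$, and put $x_\nu=\sqrt{c/\g_\nu}$. Then
\begin{equation}\label{arith}
\ve_\nu\lesssim\l^{-2},\qquad c2^\nu\le x_\nu,\qquad\frac{\ve_\nu^2}{2^\nu\g_\nu}\lesssim\l^{-1}x_\nu.
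\end{equation}
For the last bound, the left side equals $x_\nu\l\ve/\sqrt{\g_\nu}$ if $\nu<J$, and $x_\nu\l^22^\nu\sqrt c$ if $\nu\ge J$. For coefficients $a_j(k)$, write
$$
[a]_n(\th)=\sum_{j=1}^n\ \sum_{2^\nu\le k<2^{\nu+1}}p_k^{n-j}a_j(k)e^{-ik\th}.
$$
We estimate this for each of the four forcing terms in \eqref{evol}, first with $n$ and $\th$ fixed. These estimates do not assume that $h_j=H_j$.

For $j\le n$, put $G_j(\vartheta)=2c\sum_kp_k^{n-j}e^{ik(\vartheta-\th)}$, with $k$ running over the block. Then $\|G_j\|_\infty\le2x_\nu$ and $\sum_j\|G_j\|_2^2\le Cx_\nu^2$, by \eqref{rho}. The first forcing term contributes $\sum_j\big(G_j(\Th_j)-\E(G_j(\Th_j)|\cF_{j-1})\big)$. By \eqref{freed}, this is $\lesssim x_\nu$ with overwhelming probability. The last forcing term contributes $\sum_j\fint G_jq_{\bar\nu,j}$. By Proposition \ref{conc}, this is $\lesssim\l^{-2}x_\nu$ with overwhelming probability.

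On $\{\tau>N\}$ we have $\|g_{\nu,j}\|_\infty\lesssim\ve_\nu^2$ by Lemma \ref{dens}. So, by \eqref{mult} and \eqref{rho},
$$
[2c\hat g_\nu]_n(\th)\lesssim\ve_\nu^2/(2^\nu\g_\nu)\lesssim\l^{-1}x_\nu.
$$

The $j$th term of $[w]_n$ is obtained from $e^{-i\th}W_j(r_\nu e^{i\th})$ by applying the multiplier $p_k^{n-j}r_\nu^{k-1}$ on the block. Its kernel has $L^1$-norm $\lesssim\rho_\nu^{n-j}$. Since $s(r_\nu)\ge2s_*$, Lemma \ref{step}, \eqref{g1} and \eqref{b} give, for $j\le\tau$ and $|z|=r_\nu$,
$$
W_j(z)\lesssim\ve_\nu c2^\nu,\q\E(W_j(z)|\cF_{j-1})\lesssim c\,\ve_\nu^2,\q\E(|W_j(z)|^2|\cF_{j-1})\lesssim\ve_\nu^2c^22^\nu.
$$
Insert $1_{\{j\le\tau\}}$ in $[w]_n(\th)$. The conditional means then sum to $\lesssim\ve_\nu^2/(2^\nu\g_\nu)$. The martingale part has increments $\lesssim\ve_\nu x_\nu$ and, by Minkowski's inequality, total conditional variance $\lesssim\ve_\nu^2x_\nu^2$. By \eqref{freed} and \eqref{arith}, $[w]_n(\th)\lesssim\l^{-1}x_\nu$ with overwhelming probability.

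All four contributions are trigonometric polynomials of degree less than $k_*$. So, using a grid, there is an event of overwhelming probability on which these bounds hold for all $n,\nu,\th$, and on which also $\tau>N$ and \eqref{qinst} holds. We work on this event and argue by induction.

We have $h_1=H_1=1$. Suppose that $h_j=H_j$ for all $j\le n$. Then \eqref{evol} applies up to time $n$, so for each block below $k_*$,
\begin{equation}\label{block}
\sup_\th\Big|\sum_{2^\nu\le k<2^{\nu+1}}\big(y_n(k)-m_n(k)\big)e^{-ik\th}\Big|\lesssim\l^{-1}x_\nu,
\end{equation}
and the same sum with $y_n(k)$ alone is $\lesssim x_\nu$. By \eqref{mult}, the part of $u_{n+1}$ in the $\nu$th block is therefore $\lesssim2^\nu e^{-\s2^\nu}x_\nu$. For $\nu<J$, this last quantity is at most $\l^{-1}\ve_\nu$, because $\g_\nu\ge\s2^\nu$. Its sum over $\nu\ge J$ is at most $C\sqrt c/\s\le C\l^{-1}\ve_J$. Frequencies $k\ge k_*$ contribute negligibly, by \eqref{univ}. Thus $\|\Pi_\nu u_{n+1}\|_\infty\lesssim\l^{-1}\ve_\nu$ for all $\nu\le J$.

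If $n<N$, then by \eqref{qdef} and \eqref{qinst},
$$
\|\Pi_\nu H_{n+1}\|_\infty\lesssim\l^{-1}\ve_\nu+\ve_\nu^2+\l^{-2}\ve_\nu\lesssim\l^{-1}\ve_\nu.
$$
So $\|\Pi_\nu H_{n+1}\|_\infty\le\ve_\nu$, and $h_{n+1}=H_{n+1}$. This completes the induction, and shows that \eqref{block} holds for all $n\le N$.

Finally let $|z|=r$. By \eqref{block} and \eqref{mult}, the $\nu$th block contributes $\lesssim\l^{-1}r^{1-2^\nu}x_\nu$ to $\tilde\Phi_n(z)-\cM_n(z)$. By \eqref{mu},
$$
cV(r)\ge c\sum_{2^{\nu-1}<k\le2^\nu}\frac{r^{2-2k}}{\mu_k}\ge\frac{(r^{1-2^\nu}x_\nu)^2}C.
$$
There are $\lesssim1$ blocks below $k_*$. The remaining frequencies are negligible, since $k_*\log r\ge L^2$. This proves \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disk}]
By Proposition \ref{main}, the truncated process and ALE$(\eta)$ are at negligible total variation distance up to time $N$. As $|\tilde\Phi_n|\le5$, it suffices to work under $\PP$. Fix $n$ and $z$, with $|z|=r$. Then
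$$
\cM_n(z)=\sum_{j=1}^n\big(f_j(\Th_j)-\E(f_j(\Th_j)|\cF_{j-1})\big),\q f_j(\th)=2c\sum_{k<k_*}p_k^{n-j}e^{ik\th}z^{1-k}.
$$
Since $\fint f_j=0$, the conditional variance of the $j$th term is $(1+O(\l^{-1}))\|f_j\|_2^2$, by \eqref{hbd}. By \eqref{pk}, and since frequencies $k\ge k_*$ contribute negligibly to $V(r)$,
$$
\sum_j\|f_j\|_2^2=4c^2\sum_{k<k_*}r^{2-2k}\frac{1-p_k^{2n}}{1-p_k^2}=2cV_{cn}(r)+O\big(\l^{-1}cV(r)\big).
$$
So $\E|\cM_n(z)|^2$ satisfies the same estimate. We combine this with \eqref{approx}, and with the bound $|\cM_n|\le c^{-C}$ on the exceptional event, to obtain
$$
\E|\tilde\Phi_n(z)|^2-2cV_{cn}(r)\lesssim\l^{-1}cV(r).
$$
This gives \eqref{ms}.

The martingale increments above are at most $4ck_*\le\sqrt c/L$. So, by \eqref{freed}, for each $M$ there is a constant $C_M$ with
$$
\PP\big(|\cM_n(z)|>C_M\sqrt{cV(r)L}\big)\le c^M.
$$
Now $\cM_n$ is Lipschitz in $1/z$ with constant $c^{-C}$, and $V$ is decreasing with $V\ge1$. A union bound over $n$ and a grid, together with \eqref{approx}, gives \eqref{hp}.
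\end{proof}

\section{Fluctuation scaling limit}\label{sec:fluct}
\begin{proof}[Proof of Theorem \ref{fluct}]
By Proposition \ref{main} with $m=2$, it suffices to prove the convergence for $\cM_{\lfloor t/c\rfloor}/\sqrt c$ under $\PP$. Consider the martingales
$$
\beta_k^c(t)=\sqrt{2c}\sum_{j\le t/c}\big(e^{ik\Th_j}-\hat h_j(k)\big),\q k\ge1.
$$
Their jumps are $O(\sqrt c)$. By \eqref{hbd}, $h_j\to1$ uniformly. So the predictable covariations of their real and imaginary parts converge to those of independent standard Brownian motions. By the martingale central limit theorem (Appendix \ref{app}), any finite family of the $\beta_k^c$ converges in distribution to the corresponding family of the $\beta_k$.

Summation by parts gives
$$
\frac{m_n(k)}{\sqrt{2c}}=\beta_k^c(cn)-(1-p_k)\sum_{j<n}p_k^{n-1-j}\beta_k^c(cj).
$$
For fixed $k$, we have $(1-p_k)/c\to1+(1-\eta)(k-1)$. Hence the processes $m_{\lfloor t/c\rfloor}(k)/\sqrt c$ converge, jointly for finitely many $k$, to the coefficients of the stated limit.

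Since $0\le p_k\le1$ for $k<k_*$, the same formula and Doob's inequality give $\E\max_{n\le t/c}|m_n(k)|\le C\sqrt{ct}$, uniformly in $k<k_*$. Therefore, for $r>1$,
$$
\E\max_{n\le t/c}\ \sup_{|z|\ge r}\ c^{-1/2}\Big|\sum_{k_0\le k<k_*}m_n(k)z^{1-k}\Big|\le C\sqrt t\sum_{k\ge k_0}r^{1-k}.
$$
This tends to $0$ as $k_0\to\infty$, uniformly in $c$. The limit series obeys the same tail bound, and the theorem follows.
\end{proof}

\appendix
\section{Standard estimates}\label{app}
\subsection{Univalent functions}
See \cite{Pom} for the following facts. By Schwarz's lemma, $|F(z)|\ge|z|$. Let $g(z)=z+\sum_{k\ge1}y(k)z^{1-k}$ be univalent on $D_0$ and omit the value $0$, as does $e^{-cn}\Phi_n$. Then
\begin{equation}\label{univ}
|y(k)|\le2,\q|g(z)-z|\le5,\q1-|z|^{-2}\le|g'(z)|\le(1-|z|^{-2})^{-1}.
\end{equation}
By Koebe's distortion theorem, $|g'(z')|\le C|g'(z)|$ whenever $|z'-z|\le(|z|-1)/2$.

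\subsection{Martingale estimates}
Let $M$ be a real martingale starting from $0$, with increments at most $x_1$ in absolute value and total conditional variance at most $x_2^2$. Freedman's inequality \cite{Fr} gives
\begin{equation}\label{freed}
\PP(|M_n|\ge t)\le2\exp\Big(-\frac{t^2}{2(x_2^2+x_1t)}\Big).
\end{equation}
In particular $|M_n|\le L^2(x_1+x_2)$ with overwhelming probability. For complex martingales we treat real and imaginary parts separately.

We also use the following case of \cite[Theorem 7.1.4]{EK}. Consider a sequence of $\mathbb R^d$-valued martingales starting from $0$, whose jumps are bounded by constants tending to $0$. If their predictable covariation matrices at each time $t$ converge in probability to $t$ times the identity, then they converge in distribution to standard Brownian motion.

\subsection{Multiplier estimates}
Let $(a_k)_{k\in\mathbb Z}$ be supported in $|k|\le1/c$. Summation by parts and the logarithmic $L^1$-bound for Dirichlet kernels give
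\begin{equation}\label{mult}
\Big\|\sum_ka_ke^{-ik\th}\Big\|_1\le CL\sum_{k\in\mathbb Z}|a_{k+1}-a_k|.
\end{equation}
The right side therefore bounds the norm of the associated multiplier operator on $L^p$, for all $p\in[1,\infty]$.

\begin{thebibliography}{99}
\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{FPT} I.~Flint, N.~Privault and G.~L. Torrisi. Functional inequalities for marked point processes. arXiv:1906.06456.
\bibitem{Fr} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{GM} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983), 843--854.
\bibitem{HL} M.~B. Hastings and L.~S. Levitov. Laplacian growth as one-dimensional turbulence. \emph{Physica D} 116 (1998), 244--252.
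\bibitem{Higgs} F.~Higgs. SLE scaling limits for a Laplacian random growth model. arXiv:2003.13632.
\bibitem{JST} F.~Johansson Viklund, A.~Sola and A.~Turner. Small-particle limits in a regularized Laplacian random growth model. \emph{Comm. Math. Phys.} 334 (2015), 331--366.
\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.
\bibitem{NST} J.~Norris, V.~Silvestri and A.~Turner. Scaling limits for planar aggregation with subcritical fluctuations. \emph{Probab. Theory Related Fields} 185 (2023), 185--250. arXiv:1902.01376.
\bibitem{NST2} J.~Norris, V.~Silvestri and A.~Turner. Stability of regularized Hastings--Levitov aggregation in the subcritical regime. \emph{Comm. Math. Phys.} 405 (2024), article 74. arXiv:2105.09185.
\bibitem{NT} J.~Norris and A.~Turner. Hastings--Levitov aggregation in the small-particle limit. \emph{Comm. Math. Phys.} 316 (2012), 809--841.
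\bibitem{Pom} Ch.~Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.
\bibitem{Sil} V.~Silvestri. Fluctuation results for Hastings--Levitov planar growth. \emph{Probab. Theory Related Fields} 167 (2017), 417--460.
\bibitem{STV} A.~Sola, A.~Turner and F.~Viklund. One-dimensional scaling limits in a planar Laplacian random growth model. \emph{Comm. Math. Phys.} 371 (2019), 285--329.
\bibitem{Zames} G.~Zames. On the input-output stability of time-varying nonlinear feedback systems, I and II. \emph{IEEE Trans. Automat. Control} 11 (1966), 228--238 and 465--476.
\end{thebibliography}

\end{document}
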